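# Kaluza-Klein towers on orbifolds: the Fayet-Iliopoulos term with back-reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fayet-Iliopoulos tadpole of a five dimensional supersymmetric U(1) theory on an orbifold deforms the Kaluza-Klein tower that generates it. We treat this back-reaction to all orders in the limit of many flavors. For arbitrary charges, parities and masses, there is exactly one supersymmetric vacuum with unbroken U(1) when the four dimensional FI term vanishes. Below a critical brane charge the tower screens the quadratic divergence. For equal charges the problem is integrable, and we solve it in closed form near a fixed point. Contrary to earlier conclusions, the $\delta''$ part of the tadpole does not localize the zero mode.

## 1 Introduction

A charged hypermultiplet on a one dimensional orbifold induces a Fayet-Iliopoulos (FI) term at one loop. Groot Nibbelink [1], reporting on [2], showed that its constant mode diverges quadratically. For any radius it equals the contribution of the massless scalar alone. The divergence sits at the fixed points [3, 4] and has a second, logarithmic part proportional to $\delta''(y)$ [4, 5, 6]. The calculation has been extended to constant bulk masses [4], to warped space [7] and to six dimensions [8].

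The tadpole gives a profile to the scalar $\Phi$ of the vector multiplet, and this acts as a position dependent mass. Groot Nibbelink, Nilles and Olechowski [6] found that it localizes bulk zero modes on the branes. In their analysis this happens even if the quadratic divergence cancels at each fixed point, because the $\delta''$ term suffices.

That tadpole, however, was computed with the undeformed Kaluza-Klein (KK) tower. Abe, Kobayashi, Uemura and Yamamoto [9] recomputed its divergent part with the deformed modes, assuming that no tadpole arises in the bulk. For equal brane charges they concluded that the localized configuration is the vacuum. For unequal charges their iteration did not settle, and they left open whether a consistent solution exists without specially chosen tree-level terms.

Three questions therefore remain. Is there a self-consistent vacuum, and is it unique? What is left of the quadratic divergence in it? Is the zero mode localized?

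We answer them for the regularization of [4, 6], in which the four dimensional momentum is cut off at $\Lambda$ and all KK modes are kept. We retain the finite parts, so no separate brane thickness is needed. The vacuum equation that we solve is the large-$N$ saddle point equation for $N$ hypermultiplets, or the Hartree approximation at finite $N$. Results 1–4 are exact statements about this equation.

Section 2 gives the tadpole in an arbitrary background. Section 3 establishes existence, uniqueness and screening for general charges. Sections 4 and 5 treat equal charges, first near one fixed point and then at finite radius.

## 2 Summing a Kaluza-Klein tower in an arbitrary background

We work on the fundamental interval $0\le y\le L$ of $S^1/\mathbb Z_2$ or $S^1/\mathbb Z_2\times\mathbb Z_2'$, with the same $\mathcal N=1$ supersymmetry preserved at both ends. The scalars $\phi_\pm$ of a hypermultiplet with charge $q$ and bulk mass $M$ have the mass terms [6]
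$$
|(\partial_y-\sigma)\phi_+|^2+|(\partial_y+\sigma)\phi_-|^2,\qquad \sigma(y)=gq\,\Phi(y)+M .
$$
The field $\phi_+$ has parities $\eta,\eta'=\pm1$ at $y=0,L$, and $\phi_-$ has the opposite ones. At a fixed point an odd field vanishes, and an even one obeys $(\partial_y\mp\sigma)\phi_\pm=0$. Let $G_\pm(y;p)$ be the propagators at coincident $y$ and Euclidean four-momentum $p$. The tadpole is
$$
\xi(y)=gq\int\frac{d^4p}{(2\pi)^4}\,(G_+-G_-). \tag{1}
$$

Both mode equations follow from the first order system
$$
\psi'=A_p\psi,\qquad \chi'=-\chi A_p,\qquad A_p=\begin{pmatrix}\sigma&p\\p&-\sigma\end{pmatrix}, \tag{2}
$$
for a column $\psi=(u,v)^T$ and a row $\chi=(\chi_1,\chi_2)$. With $e_+=(1,0)$ and $e_-=(0,1)$, we impose $\psi(0)=e_\eta^T$ and $\chi(L)=e_{-\eta'}$. For $p>0$ all components are non-negative, and $Z(p)=\chi\psi>0$ is independent of $y$.

The functions $u$ and $\chi_2$ solve the $\phi_+$ equation with the left and right boundary conditions, respectively. The functions $v$ and $\chi_1$ do the same for $\phi_-$. Both Wronskians equal $pZ$. We can therefore write
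$$
b_+\equiv2pG_+=\frac{2u\chi_2}{Z},\qquad b_-\equiv2pG_-=\frac{2v\chi_1}{Z},\qquad s_p\equiv\frac{u\chi_1-v\chi_2}{Z}.
$$
These satisfy $s_p^2+b_+b_-=1$, $s_p(0)=\eta$ and $s_p(L)=-\eta'$. From (2),
$$
s_p'=p\,(b_--b_+),\qquad b_\pm'=\pm2\sigma b_\pm\mp2p\,s_p . \tag{3}
$$
These are the Eilenberger equations [10], and the first is a case of the trace identity of Callias [11]. It turns (1) into
$$
\xi(y)=-gq\,\partial_y\!\int d\mu\;s_p(y),\qquad d\mu=\frac{p\,dp}{16\pi^2}\quad(0<p<\Lambda). \tag{4}
$$
The derivative commutes with the integral because $pb_\pm=2p^2G_\pm$ increases with $p$ and so is bounded by its value at $\Lambda$. We write $\mu_0=\int d\mu=\Lambda^2/32\pi^2$.

In particular $\int(G_+-G_-)\,dy=(\eta+\eta')/2p^2$. For $\eta=\eta'=1$ this is the result of [1], now in any background. For $\sigma=0$ and these parities, $s_p=\sinh p(L-2y)/\sinh pL$, whose large-$p$ expansion gives the $\delta$ and $\delta''$ terms of [5].

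Expanding (2) in powers of $p$ gives the convergent series
$$
Z(p)=\sum_n p^n\int_{0<y_1<\dots<y_n<L}d^ny\;\exp\int_0^L\sigma\tau\,dy . \tag{5}
$$
Here $\tau(y)=\pm1$ starts at $\eta$, changes sign at each $y_i$ and must end at $-\eta'$. This is the partition function of a continuous Ising chain in the field $\sigma$. Its weights are positive. Hence $\ln Z$ is a convex functional of $\sigma$, and
$$
\frac{\delta\ln Z}{\delta\sigma(y)}=\langle\tau(y)\rangle=s_p(y),\qquad |s_p|\le1 . \tag{6}
$$

## 3 The self-consistent Fayet-Iliopoulos term

Take $N$ hypermultiplets, labelled by $a$, and brane multiplets of total charges $Q_0$ and $Q_L$. The brane FI terms are $\xi_i=\xi_i^{\rm tree}+2g\mu_0Q_i$, with $g>0$. As in the vacuum analyses of [6, 9], the vector multiplet has the minimal quadratic action. We look for vacua in which no charged field has an expectation value.

Supersymmetry requires $\Phi'=\sum_a\xi_a(y)$ in the bulk, with the limits $\Phi(0)=\xi_0$ and $\Phi(L)=-\xi_L$ taken from inside [6]. We evaluate each $\xi_a$ in the background $\Phi$ itself. By (4), the conditions become
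$$
\Phi(y)+g\sum_aq_a\int d\mu\;s_{a,p}(y)=c,\qquad c\equiv\xi_0+g\mu_0\sum_a\eta_aq_a, \tag{7}
$$
$$
\xi_0+\xi_L+g\mu_0\sum_a(\eta_a+\eta_a')\,q_a=0 . \tag{8}
$$
The constant $c$ is the usual quadratically divergent coefficient of $\delta(y)$. Equation (8) says that the four dimensional FI term vanishes, and it does not involve $\Phi$.

Equation (7) becomes exact when the matter content is replicated many times at fixed $g^2N$, because the integral over the vector multiplet is then dominated by its saddle point. It is the integrated field equation of the $\mathcal N=1$ auxiliary field, evaluated where that field vanishes. The $\Phi$ equation holds there automatically, since the boson and fermion determinants cancel for every $\Phi(y)$.

**Result 1.** *For arbitrary charges, parities and masses, and any $g$, $L$ and $\Lambda$, equation (7) has exactly one solution. A supersymmetric vacuum without charged expectation values thus exists if and only if (8) holds, and it is unique.*

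To prove this, consider on $L^2(0,L)$ the functional
$$
F[\Phi]=\frac12\int(\Phi-c)^2dy+\sum_a\int d\mu\,\ln\frac{Z_a(p)[\Phi]}{Z_a(p)[0]} .
$$
By (6), its stationary points are the solutions of (7). The second term is convex, and it is Lipschitz continuous because $|s_p|\le1$. So $F$ is continuous, strictly convex and grows quadratically. Such a functional on a Hilbert space has one minimum and no other stationary point.

This answers the existence question of [9], without any tuning of tree-level terms.

We next ask how large the solution is. Set $M_a=0$ and define
$$
\bar q=\frac1N\sum_a|q_a|,\qquad \Phi_*=g\mu_0N\bar q,\qquad \nu=\frac{c}{\Phi_*},\qquad K=\Lambda+2g\Phi_*\max_a|q_a| .
$$
Without tree-level terms, $\nu$ is a ratio of charges and does not depend on $g$ or $\Lambda$.

**Result 2.** *If $|\nu|>1$, then $\Phi$ has the sign of $\nu$ and $|\Phi|\ge(|\nu|-1)\Phi_*$ everywhere. If $|\nu|\le1$, then on every subinterval $J$ of length $|J|\ge2/\Lambda$,*
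$$
(1-|\nu|)\Big|\int_Jg\bar q\,\Phi\,dy\Big|+\frac1{N\mu_0}\int_J\Phi^2dy\;\le\;5+\frac23\Lambda|J|+2\ln\frac K\Lambda . \tag{9}
$$

The first claim follows from $|\Phi-c|\le\Phi_*$. For $|\nu|\le1$ the same inequality gives $|\sigma_a|\le K$.

Now consider the transfer matrix of (2) across $J$. In its expansion (5), keep only the paths with $\tau=\operatorname{sign}\int_J\sigma$ outside two end segments of length $1/K$, and with at most one flip in each segment. This shows that every entry is at least $(p/K)^2\exp(|\int_J\sigma|-4)$. With $\sigma$ switched off on $J$, every entry is at most $e^{p|J|}$.

By convexity, $\int_J\sigma s_p$ is at least the change of $\ln Z$ when $\sigma$ is switched on in $J$. Since $\psi$ and $\chi$ are non-negative,
$$
\int_J\sigma_as_{a,p}\,dy\ge\Big|\int_J\sigma_a\,dy\Big|-4-p|J|-2\ln\frac Kp .
$$
Multiply (7) by $\Phi$, integrate over $J$ and insert this bound. The averages of $p$ and $\ln(\Lambda/p)$ with weight $d\mu/\mu_0$ are $2\Lambda/3$ and $1/2$, which gives (9).

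Without back-reaction the induced mass is of order $g^2N\Lambda^2$. For $|\nu|<1$, equation (9) reduces its average to order $\Lambda$, up to a logarithm. It also shows that a zero mode changes across a layer of width $2/\Lambda$ by at most a power of $g^2N\Lambda$, instead of an exponential.

## 4 Exact solution near a fixed point

From here on $q_a=q>0$ and $M_a=0$. Charges $-q$ are included by exchanging $\phi_+$ and $\phi_-$, which flips the parities. We put
$$
\lambda=Ng^2q^2,\qquad \gamma=\frac{\lambda}{16\pi^2},\qquad \varepsilon=1+\gamma\Lambda,\qquad m_0=gqc=\nu\lambda\mu_0 .
$$
With a bar for the average over hypermultiplets, (7) reads
$$
\sigma+\lambda\int d\mu\;\bar s_p=m_0 . \tag{10}
$$

For $\zeta=z^2\notin[0,\Lambda^2]$ define
$$
S=m_0+\lambda\int d\mu\,\frac{\zeta\,\bar s_p}{p^2-\zeta},\qquad B_\pm=1+\lambda\int d\mu\,\frac{p\,\bar b_\pm}{p^2-\zeta}.
$$
Equations (3) and (10) give $S'=\zeta(B_--B_+)$ and $B_\pm'=\pm2\sigma B_\pm\mp2S$. In matrix form,
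$$
\mathcal L'=[A_z,\mathcal L],\qquad \mathcal L=\begin{pmatrix}S&zB_+\\zB_-&-S\end{pmatrix}. \tag{11}
$$
This is a Lax matrix of Gaudin type, like the one used for time dependent BCS theory [12]. It maps solutions $(u,v)$ of (2) at momentum $z$ to solutions. Its determinant and the resulting Wronskian give two quantities that are independent of $y$:
$$
\Delta(\zeta)=S^2+\zeta B_+B_-,\qquad w=B_-u^2-\frac{2S}{z}\,uv-B_+v^2 . \tag{12}
$$

We now send $L\to\infty$ at fixed $y$. Let $G(p^2)$ be the propagator at $y=0$ of a field $\phi_+$ that is even there. We solve for $G$ rather than for $\sigma$, a strategy also used for large-$N$ surface problems in [13].

**Result 3.** *Let $m$ be the unique real solution of*
$$
m+\lambda\int d\mu\,\frac{m}{E_p}=m_0,\qquad E_p=\sqrt{p^2+m^2}. \tag{13}
$$
*If all $\eta_a=+1$, then as $L\to\infty$ the propagator tends to*
$$
G(p^2)=\frac1{E_p+m}\left[1+\lambda\int d\mu(k)\,\frac{E_k-m}{E_k\,(E_k+E_p)}\right]. \tag{14}
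$$
*For arbitrary parities the limit is given by (18) below.*

The derivation has four steps.

*The limit.* By (10), $\sigma$ is bounded uniformly in $L$, so any sequence $L\to\infty$ has a weakly convergent subsequence. Along it, transfer matrices over finite distances converge, by (5).

The ratio $r=\chi_2/\chi_1$ obeys $(\ln r)'=2\sigma+2p\sinh\ln r$. Thus $\ln r$ is uniformly bounded away from the end $y=L$, and it forgets its boundary value at least as fast as $e^{-2p(L-y)}$. The limit therefore solves (10) on the half-line.

In this limit $\chi$ is square integrable, since $(\chi_1\chi_2)'=-p(\chi_1^2+\chi_2^2)$. Also $\mathcal L$ is bounded in $y$, since $b_\pm\le2r^{\pm1}$ at $p=\Lambda$. The answer below does not depend on the subsequence.

*An algebraic equation.* Put $W(\zeta)=\zeta G(\zeta)$. For $z>\Lambda$ the square integrable solution $(\chi_2,-\chi_1)$ is proportional to $(W,-z)$ at $y=0$. Its invariant $w$ is constant and integrable, so it vanishes. At $y=0$ this means
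$$
Y^2=\Delta,\qquad Y\equiv S+B_-W, \tag{15}
$$
and by analytic continuation (15) holds for complex $\zeta$.

Let $n_-$ be the fraction of hypermultiplets with $\eta_a=-1$. At $y=0$ we have $\bar s_p=1-2n_-$ and $p\bar b_-=2n_-/G(p^2)$. Insert the spectral representation $G(\zeta)=\int d\rho(t)/(t+\zeta)$, where $d\rho\ge0$ is supported on $t\ge0$. This gives
$$
\begin{aligned}
Y&=\lambda\int d\mu\,\frac{p^2}{p^2-\zeta}+Y_1,\\
Y_1&=\sigma(0)+W(\zeta)-2n_-\lambda\int\frac{d\mu}{G(p^2)}\int\frac{t\,d\rho(t)}{(t+\zeta)(t+p^2)} .
\end{aligned} \tag{16}
$$
Hence $\operatorname{Im}Y>0$ for $\operatorname{Im}\zeta>0$, and $Y_1$ is analytic off $(-\infty,0]$.

*There is only one cut.* On the negative axis $\Delta$ is real and analytic, and $\Delta/\zeta\to1$ at infinity. Where $\Delta>0$ the function $Y$ is real, and it is strictly increasing because $\operatorname{Im}Y>0$ above the axis. Such an interval cannot end at two zeros of $\Delta$. So the set where $\Delta>0$ is a single interval $(-m^2,0)$, possibly empty. For now this defines $m^2$.

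With $E=\sqrt{\zeta+m^2}$, the ratio $Y/E$ is real on the negative axis, and it is bounded near $-m^2$ if $m\ne0$. By Schwarz reflection it is analytic across that axis.

*Liouville's theorem.* Define
$$
U(\zeta)=\frac YE-\lambda\int\frac{d\mu\;p^2}{E_p(p^2-\zeta)}=\frac1E\left[Y_1+\lambda\int\frac{d\mu\;p^2}{E_p(E_p+E)}\right].
$$
The first form is analytic off $[0,\Lambda^2]$ and the second off $(-\infty,0]$. Only $\zeta=0$ can be singular.

The integrals in $S$, $B_\pm$ and the first form of $U$ are Cauchy integrals of bounded densities in $p^2$. With (15), this gives $U=O(|\zeta|^{-1/2}\ln|\operatorname{Im}\zeta|)$ near zero. This is square integrable over a disc, so the singularity is removable. At infinity $U\to1$, the sign being fixed by $\operatorname{Im}Y>0$. Therefore $U\equiv1$, that is,
$$
Y=EX,\qquad X(\zeta)=1+\lambda\int\frac{d\mu\;p^2}{E_p(p^2-\zeta)} . \tag{17}
$$
As $\zeta\uparrow0$ we have $\Delta\to m_0^2$, so $|m|X(0)=|m_0|$. Giving $m$ the sign of $m_0$ yields (13), whose left side is strictly increasing in $m$.

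If $n_-=0$, then $B_-=1$ and $W=EX-S$. The identity
$$
\frac{p^2E-\zeta E_p}{p^2-\zeta}=\frac{E_pE+m^2}{E_p+E}
$$
and (13) turn this into (14).

In general $W=(EX-S)/B_-$, where $S$ is explicit at $y=0$ and $B_->0$ on the negative axis. So the phase of $W$ there is the known function $\alpha(t)=\arg(EX-S)|_{\zeta=-t+i0}\in[0,\pi]$. The function $\ln(W/\sqrt\zeta)$ has a bounded imaginary part and vanishes at infinity. Hence
$$
G(p^2)=\frac1p\exp\left[-\frac1\pi\int_0^\infty\frac{\alpha(t)-\pi/2}{t+p^2}\,dt\right]. \tag{18}
$$
This completes the derivation.

The KK continuum starts at $|m|$. Equation (13) reads $m\,[1+\gamma(\sqrt{\Lambda^2+m^2}-|m|)]=\nu\gamma\Lambda^2/2$. For $\gamma\Lambda\gg1$ it gives
$$
|m|\simeq\begin{cases}\dfrac{|\nu|\,\Lambda}{2\sqrt{1-|\nu|}}, & |\nu|<1,\\[2ex] \tfrac12\,\gamma^{1/3}\Lambda^{4/3}, & |\nu|=1,\\[1ex] \tfrac12\,(|\nu|-1)\,\gamma\Lambda^2, & |\nu|>1.\end{cases}
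$$
Below the threshold of Result 2, the induced mass becomes independent of the coupling.

Now take $m_0=0$ and $n_-=0$, so that only the $\delta''$ divergence remains. Then
$$
G(p^2)=\frac1p\left[1+\lambda\int\frac{d\mu(k)}{k+p}\right]=\frac\varepsilon p-\gamma\ln\Big(1+\frac\Lambda p\Big). \tag{19}
$$
All orders beyond the first in $\lambda$ have cancelled. The bracket has the same form as the Brézin-Gross solution of the unitary external field problem [14].

The profile follows from Krein's inverse spectral theorem [15], which in our notation reads as follows. Suppose that
$$
G(p^2)=\frac2\pi\int_0^\infty\frac{1+\hat H(\omega)}{\omega^2+p^2}\,d\omega,
$$
where $H(t)$ is real, even, continuous and integrable, and its Fourier transform obeys $1+\hat H>0$. Then $\sigma$ is uniquely given by
$$
\exp\int_0^y\sigma=h_y(y),\qquad h_y(t)+\int_{-y}^yH(t-t')\,h_y(t')\,dt'=1 . \tag{20}
$$
Equation (19) has this form with $H(t)=\frac\lambda2\int d\mu\,e^{-p|t|}$. Without back-reaction the mass profile is $-2H(2y)$. So the exact zero mode solves a linear integral equation whose kernel is the uncorrected profile.

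## 5 Localization of the zero mode

We return to finite $L$ and take all $\eta_a=\eta_a'=+1$, with no tree-level FI terms. This is the model of [9] with $N$ flavors. Condition (8) is $Q_0+Q_L=-Nq$, and $\nu=(Q_0-Q_L)/Nq$. The case $\nu=0$ includes $N/2$ multiplets of charge $-q$ on each brane, for which the anomalies cancel locally. Let $\phi_0\propto\exp\int_0^y\sigma$ be the normalized zero mode.

**Result 4.** *Let $\nu=0$ and $x=\Lambda L\ge12$. Then, for every value of the coupling,*
$$
\int_0^L\Big|\phi_0^2-\frac1L\Big|\,dy\le\sqrt{\theta},\qquad \frac{\varepsilon}{1+\theta}\le L\,\phi_0^2(0)\le\varepsilon, \tag{21}
$$
*where*
$$
\theta=\frac{1+x^{-1}\ln(1+x^2)}{(1-\pi/2x)^2}-1=O\Big(\frac{\ln x}{x}\Big).
$$
*If instead $\nu\neq0$ and $\Lambda\to\infty$ at fixed $g$ and $L$, then $\phi_0^2$ concentrates at $y=0$ for $\nu<0$ and at $y=L$ for $\nu>0$.*

The proof starts from $B_-$ at $\zeta=0$,
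$$
C(y)=1+2\lambda\int d\mu\;G_-(y;p).
$$
This is finite because $\phi_-$ has no zero mode, and $C(0)=C(L)=1$. From (3) and (10), $C'=-2\sigma C+2m_0$, or
$$
(C\phi_0^2)'=2m_0\,\phi_0^2 . \tag{22}
$$
Differentiating (2) with respect to $p$ gives $\partial_p\ln Z=p\int(G_++G_-)\,dy$. Together with $\int(G_+-G_-)\,dy=1/p^2$, this yields $2p\int G_-\,dy=\partial_p\ln(Z/p)$. Hence
$$
\beta\equiv\int_0^LC\,dy=L+\gamma\ln\frac{Z(\Lambda)}{\Lambda Z'(0)} , \tag{23}
$$
where $Z'=dZ/dp$.

*The case $\nu=0$.* With $\kappa=\phi_0^2(0)$, equation (22) gives
$$
\phi_0^2(y)=\frac{\kappa}{C(y)} . \tag{24}
$$
The term $n=1$ of (5) then gives $Z'(0)=1/\kappa$. The Cauchy-Schwarz inequality gives $L^2\le\int C\int C^{-1}=\beta/\kappa$. We need an upper bound on $\beta$ and a lower bound on $\kappa$.

The reflection $\sigma(y)\to-\sigma(L-y)$ preserves (10). By Result 1 it leaves the solution invariant. At the midpoint we therefore have $s_p=0$ and $b_+b_-=1$ for all $p$. Evaluate the invariant $\Delta$ there at $z=ik$ and apply Cauchy-Schwarz to $B_+B_-$. For all $y$ we obtain
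$$
B_+B_--\frac{S^2}{k^2}\ge X_k^2,\qquad X_k=1+\lambda\int\frac{p\,d\mu}{p^2+k^2}=\varepsilon-\gamma k\arctan\frac\Lambda k . \tag{25}
$$

For $z=ik$, the solution with $\psi(0)=(1,0)^T$ has $u$ real and $v=i\tilde v$ imaginary. Since $B_-=1$ at both ends, its invariant is $w=1$. At $y=L$ this reads
$$
\Big(u-\frac Sk\tilde v\Big)^2+\Big(B_+-\frac{S^2}{k^2}\Big)\tilde v^2=1 .
$$
As $Z=v(L)$, we conclude from (25) that $|Z(ik)|\le1/X_k$.

The integral in (25) gives $X_k\ge\varepsilon\Lambda^2/[3(\Lambda^2+k^2)]$. Moreover, $Z$ is entire, and (2) implies $|Z(z)|\le\exp(L\operatorname{Re}z+\int|\sigma|)$ for $\operatorname{Re}z\ge0$. So the function
$$
\frac{\varepsilon\,Z(z)\,e^{-zL}}{3\,(1+z/\Lambda)^2}
$$
is bounded and analytic in the right half-plane, with modulus at most one on the imaginary axis. By the Phragmén-Lindelöf principle, $Z(\Lambda)\le12e^x/\varepsilon$.

Insert this and $\kappa\le\beta/L^2$ into (23). With $\hat\beta=\beta/\varepsilon L$ and $x\ge12$,
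$$
\varepsilon L\,(\hat\beta-1)\le\gamma\ln\frac{12\hat\beta}{x}\le\gamma\,(\hat\beta-1).
$$
Since $\varepsilon L>\gamma$, this forces $\hat\beta\le1$. Thus $\beta\le\varepsilon L$ and $\kappa\le\varepsilon/L$.

For the lower bound, note that $B_-\le C$ at $z=ik$. By (24) and (25), $B_+\ge X_k^2\phi_0^2/\kappa$. Integrate over $y$ and use $\int(B_+-B_-)\,dy=\gamma\ln(1+\Lambda^2/k^2)$ to get
$$
\frac{X_k^2}{\kappa}\le\varepsilon L+\gamma\ln\Big(1+\frac{\Lambda^2}{k^2}\Big).
$$
Choose $k=1/L$. Since $\gamma\le\varepsilon/\Lambda$, we have $X_k\ge\varepsilon(1-\pi/2x)$, and so $\kappa L\ge\varepsilon/(1+\theta)$. Finally,
$$
\Big(\int\big|\phi_0^2-L^{-1}\big|\,dy\Big)^2\le\int\frac{(\phi_0^2-L^{-1})^2}{\phi_0^2}\,dy=\frac{\beta}{\kappa L^2}-1\le\theta .
$$
This proves (21).

*The case $\nu\ne0$.* By reflection we may take $\nu<0$. For $\nu<-1$ the claim follows from $\sigma\le-(|\nu|-1)\lambda\mu_0$.

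For $-1\le\nu<0$, let $P(y)=\int_y^L\phi_0^2$. Integrating (22) gives $-CP'\ge2|m_0|P$, so
$$
P(y)\le\exp\Big(-2|m_0|\int_0^yC^{-1}\Big)\le\exp\Big(-\frac{2|m_0|\,y^2}{\beta}\Big).
$$
Equations (5) and (23) give $\beta\le\varepsilon L+2\gamma\int|\sigma|$, and (9) gives $\int\sigma^2=O(\Lambda^3)$. Thus $\beta=O(\Lambda^{3/2})$, whereas $|m_0|\propto\Lambda^2$. Hence $P(y)\to0$ for every $y>0$, which completes the proof.

For $\nu\ne0$ this confirms the localization found in [6]. For $\nu=0$ it reverses the conclusion of [6, 9] that $\phi_0^2\to\frac12[\delta(y)+\delta(y-L)]$.

The difference comes from the back-reaction. With the same cutoff but the free $s_p$ in (10), one finds $\phi_0^2\propto e^{-C^{(0)}(y)}$, where $C^{(0)}$ is $C$ computed with the free propagator. Now $C^{(0)}-1\le\gamma\Lambda^2y$, while $C^{(0)}=\gamma\Lambda+O(1)$ at interior points. That profile does concentrate on the branes as $\Lambda\to\infty$. The exact formula (24) agrees with it to first order in $\lambda$, but has $1/C$ in place of the exponential. The two differ in the regime $\gamma\Lambda\gtrsim1$, which is where localization would occur.

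## 6 Conclusion

We have extended the FI tadpole of [1] from its one-loop constant mode to its complete self-consistent profile. Convexity gives a unique supersymmetric vacuum with unbroken U(1) whenever the four dimensional FI term vanishes. The quadratic divergence survives in the bulk masses only for $|\nu|>1$, where the brane charge exceeds what the tower can screen.

For equal charges, a Lax matrix gives the propagator at a fixed point in closed form. With equal brane charges, the tadpole multiplies the zero mode density on the branes by $1+Ng^2q^2\Lambda/16\pi^2$, up to relative corrections of order $\ln(\Lambda L)/\Lambda L$. The weight that it moves there tends to zero as $\Lambda L\to\infty$, however strong the coupling.

These statements hold for a four dimensional momentum cutoff, with $g$ the bare coupling. We have not treated $1/N$ corrections, bare higher-derivative brane operators, or the supersymmetric Chern-Simons term needed when anomalies cancel only globally. Nor have we treated back-reaction when the boundary conditions break all supersymmetry, as they do in the model that motivated [1].
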